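\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newcommand{\p}{\partial}
\newcommand{\uT}{\underline{\Theta}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Euclidean general heavenly equation and the Dirichlet problem for hyper-K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Dirichlet problem for the Euclidean form of the general heavenly equation under a sign condition on the boundary data. The equation is only degenerate elliptic, and its closed Pl\"ucker two-form defines a metric only where a certain determinant does not vanish. We show that a lower bound for this determinant on the boundary controls it everywhere, together with all derivatives of the potential. This leads to unique smooth global solutions with nondegenerate hyper-K\"ahler metrics for an open convex cone of data, without any smallness assumption. On the product of a three-torus and an interval the cone is given by two explicit linear inequalities, which are sharp. Cylindrical ends and disc bundles over Riemann surfaces are also treated.
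\end{abstract}

\section{Introduction}
The general heavenly equation appeared in the work of Schief \cite{Schief} and, as the generic case, in the classification of Doubrov and Ferapontov \cite{DF}. It can be written as
\begin{multline}
(\lambda_3-\lambda_2)(\lambda_4-\lambda_1)\Theta_{23}\Theta_{14}
-(\lambda_3-\lambda_1)(\lambda_4-\lambda_2)\Theta_{13}\Theta_{24}\\
+(\lambda_2-\lambda_1)(\lambda_4-\lambda_3)\Theta_{12}\Theta_{34}=0,
\label{GHE}
\end{multline}
where subscripts of $\Theta$ stand for derivatives. Bogdanov \cite{B} described it by means of the two-form
\begin{equation}
\Omega(\lambda)=\sum_{i,j}\Bigl(\frac1{\lambda-\lambda_i}-\frac1{\lambda-\lambda_j}\Bigr)\Theta_{ij}\,dx_i\wedge dx_j .
\label{Omega}
\end{equation}
To define a self-dual Einstein metric by the Gindikin construction \cite{Gindikin}, such a form must have three properties.
\begin{enumerate}
\item It is closed, $d\Omega=0$.
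\item It is a Pl\"ucker form, $\Omega\wedge\Omega=0$.
\item It is nondegenerate, $\Omega(\lambda)\wedge\Omega(\mu)\neq0$ for $\lambda\neq\mu$.
\end{enumerate}
It was shown in \cite{B} that the first two properties amount to equation (\ref{GHE}), and solutions were represented through a nonlinear $\bar\p$-problem. These results are complex and local, and they give no control of the third property. The subsequent theory is local as well. It shows that every self-dual Einstein metric arises from (\ref{GHE}) \cite{KSS}, and it contains multidimensional extensions \cite{KS,BK} and a description through webs \cite{PS1,PS2}.

In the present work we construct real two-forms (\ref{Omega}) having all three properties on a whole manifold with boundary, with prescribed periods and prescribed boundary values of the potential. The main results are an a priori estimate (Proposition \ref{Papriori}) and an existence and uniqueness theorem (Proposition \ref{Pmain}). For $T^3\times[0,R]$ the hypotheses reduce to two linear inequalities for the boundary data (Proposition \ref{Pslab}). The data are then two functions of three variables, which is the full functional freedom of the equation.

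The Euclidean form of (\ref{GHE}) was written down by Malykh and Sheftel \cite{MS}. The same equation is known as the hyper-K\"ahler condition for a semichiral generalized K\"ahler potential \cite{BSLG,GLR}, and the corresponding Calabi--Yau problem was studied on closed manifolds in \cite{AS,AFSU}. For one value of the parameter it also describes harmonic maps into the space of K\"ahler potentials, where weak solutions of the Dirichlet problem are known \cite{Wu}. For the two limiting values it becomes the homogeneous complex Monge--Amp\`ere equation, whose solutions need not be smooth \cite{LV}. We are not aware of an earlier theorem giving smooth nondegenerate solutions of the Dirichlet problem for (\ref{GHE}).

The first heavenly equation, which is the nondegenerate complex Monge--Amp\`ere equation, has such a theory \cite{CKNS,Guan,GL}, and we use its methods. The difference is that its right-hand side guarantees nondegeneracy, whereas (\ref{GHE}) has no right-hand side. We replace it by the Bochner inequality for the Gindikin metric and by a sign condition on the boundary.

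\section{Euclidean equation through the differential two-form}
Let us take $(x_1,x_2,x_3,x_4)=(z,\bar z,w,\bar w)$, a real potential $\Theta$, and four distinct poles with $\lambda_2=-1/\bar\lambda_1$, $\lambda_4=-1/\bar\lambda_3$. We write
\[
a=\Theta_{z\bar z},\quad b=\Theta_{w\bar w},\quad p=\Theta_{z\bar w},\quad q=\Theta_{zw}.
\]
Equation (\ref{GHE}) takes the form
\begin{equation}
F:=ab-t|p|^2-(1-t)|q|^2=0,\qquad 0<t<1,
\label{E}
\end{equation}
where $1-t=|\lambda_1-\lambda_3|^2(1+|\lambda_1|^2)^{-1}(1+|\lambda_3|^2)^{-1}$. We put
\[
P_+=ab-|p|^2,\quad P_-=ab-|q|^2,\quad D=|p|^2-|q|^2 .
\]
Here $P_\pm$ are the determinants of the complex Hessians of $\Theta$ for the complex structures $I_+$, with coordinates $(z,w)$, and $I_-$, with coordinates $(z,\bar w)$. Since $F=tP_++(1-t)P_-$, on solutions
\begin{equation}
P_+=-(1-t)D,\qquad P_-=tD .
\label{PD}
\end{equation}
We consider only solutions with $a,b\geqslant0$. A smooth solution is called \emph{regular} if $D$ vanishes nowhere; then $a,b>0$.

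\subsection{Linearization}
The linearization of $F$ at $H=(a,b,p,q)$ is the real operator
\[
L_Hv=b\,v_{z\bar z}+a\,v_{w\bar w}-t(\bar p\,v_{z\bar w}+p\,v_{\bar zw})-(1-t)(\bar q\,v_{zw}+q\,v_{\bar z\bar w}).
\]
We write $L$ when $H$ comes from the solution under consideration. We also apply $L_H$ and $F$ to real symmetric matrices, through their components $(a,b,p,q)$. Thus
\[
F(H+H')=F(H)+L_HH'+F(H'),\qquad L_HH=2F(H).
\]
Let $\cC=\{H:\ a,b\geqslant0,\ F\geqslant0\}$. For $H,H'\in\cC$ the Cauchy--Schwarz inequality gives
\begin{equation}
L_HH'\geqslant ab'+a'b-2\sqrt{aba'b'}\geqslant0,
\label{cone}
\end{equation}
so $\cC$ is a convex cone. For a real function $v$ the matrix $dv\otimes dv$ has $a,b\geqslant0$ and $F=0$. Hence $\cC$ contains all positive semidefinite matrices, and $L_H$ is degenerate elliptic for $H\in\cC$.

Let $\langle\cdot,\cdot\rangle$ be the complex bilinear symbol of $L$, so that $L(v^2)=2vLv+2\langle dv,dv\rangle$, and let $\|\alpha\|^2=\langle\alpha,\bar\alpha\rangle$. Direct substitution gives
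\[
\langle dz,dz\rangle=0,\quad 2\langle dz,d\Theta_z\rangle=F,\quad \langle d\Theta_z,d\Theta_z\rangle=\Theta_{zz}F,
\]
and similarly for $w$. On solutions we therefore have
\begin{equation}
L\Theta=L\Theta_z=L\Theta_w=0,\qquad
\langle d\Theta_z,d\Theta_z\rangle=\langle d\Theta_w,d\Theta_w\rangle=0 .
\label{null}
\end{equation}

\subsection{Gindikin metric}
The residues of $\frac12\Omega$ at $\lambda_1,\dots,\lambda_4$ are $\phi,\bar\phi,\psi,\bar\psi$, where
\begin{align*}
\phi&=dz\wedge d\Theta_z=a\,dz\wedge d\bar z+q\,dz\wedge dw+p\,dz\wedge d\bar w,\\
\psi&=dw\wedge d\Theta_w=b\,dw\wedge d\bar w+q\,dw\wedge dz+\bar p\,dw\wedge d\bar z .
\end{align*}
Their sum is zero. With $\nu=dz\wedge d\bar z\wedge dw\wedge d\bar w$ we have $\phi\wedge\phi=\psi\wedge\psi=0$ and
\[
\phi\wedge\bar\phi=\psi\wedge\bar\psi=D\nu,\quad \phi\wedge\psi=P_+\nu,\quad \phi\wedge\bar\psi=-P_-\nu .
\]
By (\ref{PD}), on a solution the closed real forms
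\[
\omega_0=2\re\phi,\quad \omega_+=\frac{\im(\phi+\psi)}{\sqrt{1-t}},\quad \omega_-=\frac{\im(\phi-\psi)}{\sqrt t}
\]
satisfy $\omega_i\wedge\omega_j=2\delta_{ij}D\nu$. Thus property 3 of the Introduction means $D\neq0$. A triple of closed forms with these products, where $D\neq0$, consists of K\"ahler forms of a Riemannian hyper-K\"ahler metric $g$ with volume form $D\nu$ (see e.g. \cite{FLS}). Up to a constant factor, $g$ is the Gindikin metric of \cite{B}.

The form $\phi$ is a null complex combination of the $\omega_i$. So it is a holomorphic symplectic form for a parallel complex structure $I$, and $z,\Theta_z$ are $I$-holomorphic coordinates. In the same way $w,\Theta_w$ are holomorphic for a parallel structure $J\neq\pm I$. The K\"ahler form of $I$ is orthogonal to $\re\phi$ and $\im\phi$, and so equals
\[
\omega_I=\pm\frac{(2t-1)\im\phi+\im\psi}{\sqrt{t(1-t)}} .
\]
The identity $\mathrm{i}\,dz\wedge d\bar z\wedge\omega_I=|dz|_g^2\,D\nu$, where $|dz|_g^2=g^{-1}(dz,d\bar z)$, and its analogue for $w$ give
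\begin{equation}
|dz|_g^2=\frac{b}{\sqrt{t(1-t)}\,|D|},\qquad |dw|_g^2=\frac{a}{\sqrt{t(1-t)}\,|D|}.
\label{norms}
\end{equation}

Both $g^{-1}$ and $\langle\cdot,\cdot\rangle$ vanish on the planes of $(1,0)$-forms of $I$, $-I$ and $J$. Three skew lines in $\mathbb{CP}^3$ lie on a unique quadric, so the two bilinear forms are proportional. The factor is found from (\ref{norms}) and $\langle dz,d\bar z\rangle=b/2$. The real and imaginary parts of $z,w$ are $g$-harmonic, so in these coordinates the Laplacian $\Delta_g$ has no first order terms, and $\sqrt{\det g}=4|D|$. We obtain the following real form of the construction of \cite{B,MS}.

\begin{prop}\label{Pmetric}
A regular solution of (\ref{E}) defines a Riemannian hyper-K\"ahler metric $g$, for which $z$ and $w$ are holomorphic in two parallel complex structures and (\ref{norms}) holds. The operator $L$ and its real coefficient matrix satisfy
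\begin{equation}
L=\tfrac12\sqrt{t(1-t)}\,|D|\,\Delta_g,\qquad \det(L^{ij})=\frac{t^2(1-t)^2}{256}\,D^2 .
\label{det}
\end{equation}
\end{prop}

\section{Two differential inequalities}
Let us differentiate (\ref{E}), using $p_{\bar z}=a_{\bar w}$ and $q_{\bar z}=a_w$. The operators $\p_z$ and $\p_z\p_{\bar z}$ give, respectively,
\begin{align*}
ab_z&=-ba_z+t(\bar pp_z+pa_w)+(1-t)(\bar qq_z+qa_{\bar w}),\\
La&=t|p_z|^2+(1-t)|q_z|^2+|a_w|^2-2\re(a_{\bar z}b_z).
\end{align*}
We eliminate $b_z$ and complete the squares with the help of (\ref{E}). The result is
\[
La=t\Bigl|p_z-\frac{p\,a_z}{a}\Bigr|^2+(1-t)\Bigl|q_z-\frac{q\,a_z}{a}\Bigr|^2+\frac{\langle da,da\rangle}{a}.
\]
Hence $L\log a\geqslant0$. This inequality will bound the Hessian from above.

The second inequality comes from the metric. On a Ricci-flat K\"ahler manifold a nonvanishing holomorphic one-form $\alpha$ satisfies $\Delta_g\log|\alpha|_g^2\geqslant0$. Indeed, the curvature term of the Bochner formula is the Ricci tensor, and the remaining term is a positive multiple of $|\nabla\alpha|^2|\alpha|^2-|(\nabla\alpha,\alpha)|^2\geqslant0$. We apply this to $dz$ and $dw$, and use (\ref{norms}), (\ref{det}) and the symmetry $z\leftrightarrow w$.

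\begin{prop}\label{Pineq}
For a regular solution of (\ref{E}) each of the functions
\[
\log a,\quad \log b,\quad \log\frac{a}{|D|},\quad \log\frac{b}{|D|}
\]
satisfies $Lv\geqslant0$.
\end{prop}

\section{Global two-forms and the Dirichlet problem}
Equation (\ref{E}) is preserved by holomorphic changes $z\mapsto z'(z)$, $w\mapsto w'(w)$. It is also preserved by adding to $\Theta$ a sum $h_1(z)+h_2(w)$ of harmonic functions. This determines its natural global setting.

Let $X$ be a compact connected domain, with smooth nonempty boundary, in a four-manifold that has an atlas of charts $(z,w)$ with transition maps of this kind. By a \emph{potential} on $X$ we mean a family of local real functions, smooth up to the boundary, whose differences are locally of the form $h_1(z)+h_2(w)$. For a potential, $a,b,p,q$ are components of tensors, and $\Omega$ is a closed two-form on all of $X$. Adding a global function to the potential does not change the periods of $\Omega$.

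We fix a Hermitian metric $e^{\kappa_1}|dz|^2+e^{\kappa_2}|dw|^2$ on $X$, and a finite atlas of relatively compact charts in which all pointwise estimates are read. Quantities such as $F$, $D$, $Lv$ become global functions after multiplication by $e^{-\kappa_1-\kappa_2}$. The operator
\[
\Delta_0v=e^{-\kappa_1}v_{z\bar z}+e^{-\kappa_2}v_{w\bar w}
\]
is globally defined and elliptic.

A potential $\uT$ is a \emph{strict subsolution} if it has $a,b,F>0$ on $X$. The Dirichlet problem is to find a function $u$ on $X$ such that
\begin{equation}
\Theta=\uT+u,\qquad F=0,\quad a,b\geqslant0\ \text{ in }X,\qquad u|_{\p X}=0 .
\label{DP}
\end{equation}

For a strict subsolution $\uT$, problem (\ref{DP}) has at most one $C^2$ solution. Indeed, let $u_1,u_2$ be solutions and $0<\theta<1$. Suppose that $(1-\theta)u_1-u_2$ has an interior maximum. At that point the Hessian of $\Theta_2$ is the Hessian of $(1-\theta)\Theta_1+\theta\uT$ plus a positive semidefinite matrix. It then lies in the interior of $\cC$, which contradicts $F=0$. So $(1-\theta)u_1\leqslant u_2$. Letting $\theta\to0$ and exchanging the indices, we get $u_1=u_2$.

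\subsection{Levi forms on the boundary}
Let $\rho$ be a defining function of $X$, negative inside. Let $n$ be a vector field near $\p X$ with $n\rho=-1$. The Levi forms of a potential $v$ along the complex tangent lines of $\p X$ for $I_\pm$ are
\begin{align*}
\ell_+(v)&=|\rho_w|^2v_{z\bar z}+|\rho_z|^2v_{w\bar w}-2\re(\rho_w\rho_{\bar z}\,v_{z\bar w}),\\
\ell_-(v)&=|\rho_w|^2v_{z\bar z}+|\rho_z|^2v_{w\bar w}-2\re(\rho_{\bar w}\rho_{\bar z}\,v_{zw}).
\end{align*}
Put $\ell=t\ell_++(1-t)\ell_-$. Then $\ell(\Theta)=\langle d\rho,d\rho\rangle$. The forms $\ell_\pm$ involve only the restriction of the Hessian to $T\p X$. So for $u$ vanishing on $\p X$ we have there
\begin{equation}
du=-\sigma\,d\rho,\qquad \ell_\pm(\Theta)=\ell_\pm(\uT)-\sigma\,\ell_\pm(\rho),\qquad \sigma:=nu .
\label{levi}
\end{equation}

\section{A priori estimates}
Let $\uT$ be a strict subsolution, and let $u$ be a regular solution of (\ref{DP}) with $|D|\geqslant\delta>0$ on $\p X$. In this section $C$, $c$, $\varepsilon$ denote positive constants depending only on $X$, $t$, $\uT$ and $\delta$. We put $T=a+b$. By (\ref{E}) all coefficients of $L$ are bounded by $CT$.

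\subsection{The potential}\label{S0}
The Hessian of $\uT$ stays in $\cC$ after subtracting $(\varepsilon,\varepsilon,0,0)$. From (\ref{cone}) and $L\Theta=0$ we obtain
\begin{equation}
Lu=-L\uT\leqslant-\varepsilon T<0 .
\label{Lu}
\end{equation}
In the same way, (\ref{cone}) with $H'=d\rho\otimes d\rho$ gives $\ell(\uT)\geqslant c$ on $\p X$.

By (\ref{Lu}), $u\geqslant0$. Let $h$ solve the linear problem
\begin{equation}
\Delta_0h=-\Delta_0\uT,\qquad h|_{\p X}=0 .
\label{h}
\end{equation}
Since $\Delta_0(u-h)=\Delta_0\Theta\geqslant0$, we have
\begin{equation}
0\leqslant u\leqslant h\ \text{ in }X,\qquad 0\leqslant\sigma\leqslant nh\ \text{ on }\p X .
\label{C0}
\end{equation}
These bounds do not involve $\delta$.

\subsection{The gradient}
We use a test function of the type introduced in \cite{Blocki},
\[
G=\log\bigl(e^{-\kappa_1}|u_z|^2\bigr)-Ku+u^2,\qquad K=K_0+2\max h .
\]
On $\p X$ it is bounded above by (\ref{C0}). Consider an interior maximum at which $f=u_z$ satisfies $|f|\geqslant1$. Substituting $\Theta_z=f+\uT_z$ into (\ref{null}) gives
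\[
|Lf|\leqslant CT,\qquad |\langle df,df\rangle|\leqslant C\bigl(\|df\|\sqrt T+T\bigr).
\]
Write $df/f=\alpha_1+\mathrm{i}\alpha_2$ with real $\alpha_j$, and put $A=\|df\|/|f|$. Then
\[
A^2=2\|\alpha_1\|^2-\re\frac{\langle df,df\rangle}{f^2}\leqslant2\|\alpha_1\|^2+C(A\sqrt T+T),
\]
so $A\leqslant C(\|\alpha_1\|+\sqrt T)$. It follows that
\[
L\log|f|^2=2\re\Bigl(\frac{Lf}{f}-\frac{\langle df,df\rangle}{f^2}\Bigr)\geqslant-\frac{C}{|f|}\bigl(T+\|\alpha_1\|\sqrt T\bigr).
\]
The condition $dG=0$ reads $2\alpha_1=d\kappa_1+(K-2u)du$, whence $\|\alpha_1\|\leqslant C\sqrt T+K\|du\|$. Using (\ref{Lu}) we find, with $C_1$ independent of $K_0$,
\[
0\geqslant LG\geqslant(\varepsilon K_0-C_1)T-\frac{C_1K}{|f|}\|du\|\sqrt T+2\|du\|^2
\geqslant\Bigl(\varepsilon K_0-C_1-\frac{C_1^2K^2}{8|f|^2}\Bigr)T .
\]
For $\varepsilon K_0=C_1+1$ this gives $|f|\leqslant C_1K$. The same argument applies to $u_w$, so $|du|\leqslant C$ on $X$.

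\subsection{A boundary barrier}\label{Sbar}
Let $x_0\in\p X$. Let $V$ be a real vector field and $\chi$ a function near $x_0$, both with bounded $C^2$ norms, and put $f=Vu+\chi$. We claim that
\begin{equation}
f\geqslant0\text{ on }\p X\text{ near }x_0,\quad f(x_0)=0\quad\Longrightarrow\quad nf(x_0)\geqslant-C .
\label{barrier}
\end{equation}
Here ``near $x_0$'' refers to a coordinate ball of fixed radius. The barrier is adapted from \cite{CKNS,Guan}.

Centre the chart at $x_0$ and write $z=\xi_1+\mathrm{i}y_1$, $w=\xi_2+\mathrm{i}y_2$. After multiplying $z$ and $w$ by constant phases we may assume that $\rho_{y_1}=\rho_{y_2}=0$ at $x_0$. Then $|u_{y_j}|\leqslant C|x|$ on $\p X$ by (\ref{levi}), where $|x|^2=|z|^2+|w|^2$. Put
\[
Y=\|du_{y_1}\|^2+\|du_{y_2}\|^2 .
\]
The last equations of (\ref{null}) imply $\|d\Theta_{\xi_j}\|=\|d\Theta_{y_j}\|$. Hence every coordinate derivative $u_k$ satisfies $\|du_k\|^2\leqslant C(Y+T)$, and also $|Lu_k|\leqslant CT$. Therefore
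\[
Lf=V^kLu_k+2\langle dV^k,du_k\rangle+u_kLV^k+L\chi\leqslant CT+Y,
\]
while $L(u_{y_1}^2+u_{y_2}^2)\geqslant2Y-CT$.

On the part of $X$ lying in the ball, consider
\[
\Phi=f-u_{y_1}^2-u_{y_2}^2+K_1|x|^2+K_2u .
\]
Since $u\geqslant0$, we can fix $K_1$ so that $\Phi\geqslant0$ on the boundary of this region for every $K_2\geqslant0$. By (\ref{Lu}) we can then fix $K_2$ so that $L\Phi<0$. Thus $\Phi\geqslant0=\Phi(x_0)$, and $n\Phi(x_0)\geqslant0$. This says $nf(x_0)\geqslant-K_2\sigma(x_0)$, which proves (\ref{barrier}).

\subsection{The Hessian on the boundary}\label{Sbd}
The purely tangential second derivatives of $u$ are bounded, because $u$ vanishes on $\p X$ and $du$ is bounded. For $V$ tangent to $\p X$, statement (\ref{barrier}) with $f=\pm Vu$ bounds $nVu$. So on $\p X$ the Hessian of $\Theta$ is a bounded matrix plus $N\,d\rho\otimes d\rho$, for some function $N$. The inequality $a+b\geqslant0$ gives $N\geqslant-C$. Since $F(d\rho\otimes d\rho)=0$, equation (\ref{E}) is affine in $N$, and the coefficient of $N$ is $\ell(\Theta)$. Hence
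\begin{equation}
|N|\,\ell(\Theta)\leqslant C .
\label{N}
\end{equation}

It remains to bound $\ell(\Theta)$ from below, and for this we use a device of Trudinger \cite{Tr}. Regard $\ell$ as a global function, with the factor $e^{-\kappa_1-\kappa_2}$. Let $m>0$ be the minimum of $\ell(\Theta)$ on $\p X$, attained at $x_0$. We may assume that $m\leqslant\frac12\min_{\p X}\ell(\uT)$. Then (\ref{levi}) and (\ref{C0}) give $\ell(\rho)(x_0)\geqslant c$. The function
\[
f=\ell(\uT)-m-\ell(\rho)\,nu
\]
equals $\ell(\Theta)-m$ on $\p X$, so (\ref{barrier}) applies to it and gives $N(x_0)\leqslant C$.

The coefficients of $L$ at $x_0$ are therefore bounded. By (\ref{det}) their determinant is at least $c\delta^2$. So $L$ is uniformly elliptic at $x_0$, and $m\geqslant c$. Now (\ref{N}) shows that $T\leqslant C$ on all of $\p X$.

\subsection{The Hessian and nondegeneracy in the interior}\label{Sint}
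The four functions
\begin{gather*}
\log a-\kappa_1-Ku,\qquad \log b-\kappa_2-Ku,\\
\log\frac b{|D|}+\kappa_1-Ku,\qquad \log\frac a{|D|}+\kappa_2-Ku
\end{gather*}
are globally defined on $X$. By Proposition \ref{Pineq} and (\ref{Lu}), the result of applying $L$ to any of them is at least $(\varepsilon K-C)T$. For large $K$ they therefore attain their maxima on $\p X$, where they are already bounded above. Thus
\[
T\leqslant C,\qquad T\leqslant C|D|\qquad\text{on }X .
\]
On the other hand, $|D|\leqslant CT^2$ by (\ref{E}). Hence $T\geqslant c$ and $|D|\geqslant c$ on $X$, and $L$ is uniformly elliptic by (\ref{det}).

\subsection{Higher derivatives}\label{Shigh}
Let $\mathcal A$ be the set of $H\in\cC$ with $F=0$, $T\leqslant C$ and $|D|\geqslant c$, where the constants are those just found. It is compact, and the constant coefficient operators $L_H$, $H\in\mathcal A$, are uniformly elliptic by (\ref{det}). From (\ref{cone}) and $L\Theta=0$ we see that, in each chart,
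\[
\min_{H\in\mathcal A}L_H\Theta=0 .
\]
This is a concave uniformly elliptic equation for the full Hessian of $\Theta$.

For such equations the Evans--Krylov theory bounds the $C^{2,\alpha}$ norm of a solution locally, up to a smooth boundary, in terms of its supremum and the $C^3$ norm of its boundary values; see \cite[Theorem 6.6]{CC} and \cite[Theorems 1.2 and 1.4]{SS}. Differentiating (\ref{E}) and applying the Schauder estimates \cite{GT}, we bound all further derivatives. We have proved the following statement.

\begin{prop}\label{Papriori}
Let $\uT$ be a strict subsolution on $X$. Problem (\ref{DP}) has at most one $C^2$ solution. If $u$ is a regular solution and $|D|\geqslant\delta>0$ on $\p X$, then
\[
|D|\geqslant c\ \text{ on }X,\qquad \|u\|_{C^k(X)}\leqslant C_k\quad\text{for all }k .
\]
The constants depend only on $X$, $t$, $\uT$, $\delta$ and $k$. They are uniform when $t$ and $\uT$ vary in a compact family satisfying the same assumptions.
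\end{prop}

\section{From the first heavenly equation to the general heavenly equation}
In \cite{B} the first heavenly equation is obtained from (\ref{GHE}) by merging the poles in pairs while a vacuum term of the potential tends to infinity. We will follow this limit in the opposite direction and use it as a continuity path.

Let us call a potential $\uT$ \emph{admissible} if
\begin{equation}
a,\ b,\ F,\ P_->0\ \text{ in }X,\qquad \ell_+(\uT)<0,\quad \ell_+(\uT+h)<0\ \text{ on }\p X,
\label{adm}
\end{equation}
where $h$ is given by (\ref{h}). Admissible potentials form an open convex cone. If $\p X$ is weakly pseudoconvex for $I_+$, that is, $\ell_+(\rho)\geqslant0$, then the last inequality follows from the preceding one, because $nh\geqslant0$.

The vacuum term is supplied by a two-form
\begin{equation}
\beta(z,\bar w)\,dz\wedge d\bar w,\qquad \beta\neq0\ \text{ in }X,\qquad \re(\beta\rho_w\rho_{\bar z})\geqslant0\ \text{ on }\p X,
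\label{beta}
\end{equation}
holomorphic for $I_-$ in a neighbourhood of $X$. Locally $\beta=\p_z\p_{\bar w}B_0$ with $B_0(z,\bar w)$ holomorphic. The functions $B=2\re B_0$ form a potential with
\[
(a,b,p,q)=(0,0,\beta,0),\qquad \Delta_0B=0,\qquad \ell_+(B)\leqslant0 .
\]

Let $\uT$ be admissible. For $0\leqslant r\leqslant\sqrt t$ consider the problem
\begin{equation}
E_r(u):=ab-(1-r^2)|q|^2-\bigl|rp+\eta(1-r/\sqrt t)\beta\bigr|^2=0,\qquad u|_{\p X}=0,
\label{path}
\end{equation}
where $a,b,p,q$ are computed for $\uT+u$, and $\eta>0$ is a constant. For $\eta=0$ we would have $E_r(0)=r^2P_++(1-r^2)P_-$. This expression is affine in $r^2$, and by (\ref{adm}) it is positive at $r=0$ and at $r=\sqrt t$. We can therefore fix $\eta$ so small that $E_r(0)>0$ on $X$ for all $r$.

For $r>0$, problem (\ref{path}) is problem (\ref{DP}) with the parameter $r^2$ in place of $t$ and with the strict subsolution
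\[
\uT^r=\uT+\mu B,\qquad \mu=\eta\,(1/r-1/\sqrt t)\geqslant0 .
\]
At $r=\sqrt t$ it is the original problem.

At $r=0$ it is the first heavenly equation $P_-=\eta^2|\beta|^2$, and here we use \cite[Theorem 1.1]{GL}. That theorem concerns the equation $(\chi+\frac{\mathrm i}2\p\bar\p u)^n=\psi\,\omega^n$, with smooth data and $\psi>0$, on a compact Hermitian manifold with smooth boundary. It states that the Dirichlet problem has a smooth solution with $\chi+\frac{\mathrm i}2\p\bar\p u>0$ whenever it has a smooth subsolution with this property and the same boundary values. We take the structure $I_-$, the form $\chi=\frac{\mathrm i}2\p\bar\p\uT$ and the subsolution $u=0$.

The linearization of $E_0$ at the resulting solution is elliptic and has no zero order term. By the implicit function theorem in $C^{2,\alpha}$ and elliptic regularity, (\ref{path}) has smooth solutions with $a,b>0$ for small $r$. They are bounded in $C^2$, while $\mu\to\infty$ as $r\to0$. Hence $D=|p+\mu\beta|^2-|q|^2>0$ for all sufficiently small $r>0$. Let us fix one such value $r_0$.

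Let $\mathcal R$ be the set of $r\in[r_0,\sqrt t]$ for which (\ref{path}) has a regular solution with $D>0$. It contains $r_0$. It is open, again by the implicit function theorem, since $L$ is elliptic at a regular solution.

To see that $\mathcal R$ is closed, let $r\in\mathcal R$ and $\Theta=\uT^r+u$. The function $h$ does not depend on $r$, because $\Delta_0B=0$. So $0\leqslant\sigma\leqslant nh$ by (\ref{C0}), and (\ref{levi}) gives
\[
\ell_+(\Theta)\leqslant\ell_+(\uT)-\sigma\ell_+(\rho)\leqslant\max\{\ell_+(\uT),\ \ell_+(\uT+h)\}<0\quad\text{on }\p X .
\]
Thus on $\p X$ the $I_+$-complex Hessian of $\Theta$ has an eigenvalue at most $-c_1$, with $c_1>0$ independent of $r$. Its trace $a+b$ is positive, so the other eigenvalue is at least $c_1$. By (\ref{PD}),
\begin{equation}
D=-\frac{P_+}{1-r^2}\geqslant c_1^2\qquad\text{on }\p X .
\label{Dbd}
\end{equation}
Proposition \ref{Papriori} now bounds $u$ in every $C^k$ norm and bounds $D$ from below on $X$, uniformly for $r\in\mathcal R$. So $\mathcal R$ is closed, and $\sqrt t\in\mathcal R$. This gives our main result.

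\begin{prop}\label{Pmain}
Let $0<t<1$, and let $X$ carry a two-form (\ref{beta}). For every admissible potential $\uT$ the Dirichlet problem (\ref{DP}) has a unique solution. It is smooth up to the boundary, and $D>0$ on $X$. The corresponding form $\Omega$ is a closed nondegenerate Pl\"ucker form on $X$ with the periods prescribed by $\uT$, and its Gindikin metric is a smooth Riemannian hyper-K\"ahler metric on all of $X$.
\end{prop}

\section{Explicit classes of boundary data}
\subsection{Periodic slab}\label{Sslab}
Let us introduce real coordinates by
\[
z=(s+s_1)+\mathrm{i}(s_3+s_2),\qquad w=(s-s_1)+\mathrm{i}(s_3-s_2),
\]
and let subscripts $1,2,3$ now refer to $s_1,s_2,s_3$. Then
\begin{align}
64P_+&=(\Theta_{11}+\Theta_{22})(\Theta_{ss}+\Theta_{33})-(\Theta_{s1}+\Theta_{23})^2-(\Theta_{s2}-\Theta_{13})^2,\nonumber\\
64P_-&=(\Theta_{11}+\Theta_{33})(\Theta_{ss}+\Theta_{22})-(\Theta_{s1}+\Theta_{23})^2-(\Theta_{s3}-\Theta_{12})^2 .
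\label{slabP}
\end{align}
We take $X=T^3\times[0,R]$, where $T^3$ is the quotient of the space of $(s_1,s_2,s_3)$ by any lattice. On $\p X$ the forms $\ell_+(\Theta)$ and $\ell_-(\Theta)$ are equal, up to a common positive factor, to $\Theta_{11}+\Theta_{22}$ and $\Theta_{11}+\Theta_{33}$. In particular $\ell_\pm(\rho)=0$. Since $\rho_z=\rho_w$ on $\p X$, the form $dz\wedge d\bar w$ satisfies (\ref{beta}).

As boundary data we take two functions $\vartheta^0,\vartheta^1$ on $\mathbb R^3$. Each is a polynomial of degree two plus a smooth periodic function, and the two quadratic parts coincide. Suppose that both satisfy
\begin{equation}
\vartheta_{11}+\vartheta_{22}<0<\vartheta_{11}+t\,\vartheta_{22}+(1-t)\,\vartheta_{33}.
\label{data}
\end{equation}
Then also $\vartheta_{11}+\vartheta_{33}>0$. The function
\begin{equation}
\uT=(1-s/R)\,\vartheta^0+(s/R)\,\vartheta^1+Ks(s-R)
\label{slabsub}
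\end{equation}
changes by affine functions under lattice translations, so it is a potential on $X$. By (\ref{slabP}), each of $a$, $b$, $F$, $P_-$ is affine in $K$ with a positive coefficient. Hence $\uT$ is admissible for large $K$, and Proposition \ref{Pmain} applies.

\begin{prop}\label{Pslab}
For every $R>0$ and all data $\vartheta^0,\vartheta^1$ as above satisfying (\ref{data}), equation (\ref{E}) has a unique solution with $a,b\geqslant0$ such that
\[
\Theta|_{s=0}=\vartheta^0,\qquad \Theta|_{s=R}=\vartheta^1,
\]
and $\Theta-\uT$ is periodic. It is regular and defines a hyper-K\"ahler metric on $T^3\times[0,R]$.
\end{prop}

Condition (\ref{data}) has a mirror image, obtained by $w\to\bar w$, $t\to1-t$. In it the first inequality is replaced by $\vartheta_{11}+\vartheta_{33}<0$, and the solutions have $D<0$. Apart from this symmetry, (\ref{data}) cannot be relaxed as a pointwise condition on the Hessian of the data.

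Indeed, the second inequality is necessary, since $\ell(\Theta)=\langle d\rho,d\rho\rangle>0$ for a regular solution. Now take any constant matrix $(\vartheta_{ij})$ that satisfies the second inequality and has $\vartheta_{11}+\vartheta_{22}\geqslant0$ and $\vartheta_{11}+\vartheta_{33}\geqslant0$. Extend it to a quadratic polynomial $\Theta$ with $\Theta_{s1}=-\vartheta_{23}$ and large $\Theta_{ss}$. By (\ref{slabP}) we can choose $\Theta_{s2}$ and $\Theta_{s3}$ so that $P_+=P_-=0$. This is a solution with $a,b>0$ and $D\equiv0$. For its boundary values, (\ref{slabsub}) with large $K$ is still a strict subsolution. By uniqueness these boundary values admit no regular solution.

\subsection{Cylindrical ends}
Let $Q$ be a quadratic polynomial which is a regular solution of (\ref{E}); its metric is flat. Let $\vartheta$ satisfy (\ref{data}), with $\vartheta-Q|_{s=0}$ smooth and periodic. By averaging, the restriction of $Q$ to any slice $s=\mathrm{const}$ satisfies (\ref{data}) too. For $R\geqslant2$ let $\Theta^R=Q+u^R$ be the solution with the data $\vartheta$ at $s=0$ and $Q$ at $s=R$. We show that the estimates for $u^R$ do not depend on $R$.

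Since $F$ is quadratic, $(L+L_Q)u^R=0$. Hence $|u^R|\leqslant M:=\max|\vartheta-Q|_{s=0}|$. Let $\uT$ be the subsolution (\ref{slabsub}) on $0\leqslant s\leqslant1$ with the data $\vartheta$ and $Q|_{s=1}-M$. The difference $v=\Theta^R-\uT$ satisfies $Lv\leqslant-\varepsilon T$. It vanishes at $s=0$ and lies between $0$ and $2M$ at $s=1$. As in Section \ref{S0}, it follows that $v\geqslant0$ and that $dv$ is bounded at $s=0$. The end $s=R$ is treated in the same way.

The first derivatives of $u^R$ are annihilated by $L$, so they are bounded everywhere. The barrier of Section \ref{Sbar} is local and applies to $v$. The forms $\ell_\pm(\Theta^R)$ are given by the data, so (\ref{N}) and the argument for (\ref{Dbd}) yield $T\leqslant C$ and $D\geqslant c$ at both ends. In Section \ref{Sint} we may now take $\kappa_j=0$ and $K=0$ and use the weak maximum principle. The estimates of Section \ref{Shigh} are local. Thus a subsequence of $u^R$ converges, as $R\to\infty$, to a bounded periodic function $u$ on $s\geqslant0$. All derivatives of $u$ are bounded, and $Q+u$ is a solution with $D\geqslant c$.

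The function $u$ solves the uniformly elliptic equation $(L+L_Q)u=0$, which has no lower order terms. Applying the maximum principle to $\pm u-\epsilon s$ and letting $\epsilon\to0$, we see that on $s\geqslant s_0$ the function $u$ lies between its extreme values $m(s_0)$ and $M(s_0)$ on the slice $s=s_0$. The same argument, applied to a difference of two bounded solutions, proves uniqueness. The Harnack inequality \cite{GT} for $M(s_0)-u$ and $u-m(s_0)$ gives
\[
M(s_0+1)-m(s_0+1)\leqslant\theta\,\bigl(M(s_0)-m(s_0)\bigr)
\]
with a fixed $\theta<1$. Together with the Schauder estimates this proves the following statement.

\begin{prop}
For $Q$ and $\vartheta$ as above there is a unique bounded smooth function $u$ on $T^3\times[0,\infty)$ such that $Q+u$ solves (\ref{E}), has $a,b\geqslant0$, and equals $\vartheta$ at $s=0$. This solution is regular, and $u$ converges exponentially to a constant, with all derivatives. The Gindikin metric is a hyper-K\"ahler metric, complete at infinity and exponentially asymptotic to the flat metric of $Q$.
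\end{prop}

\subsection{Disc bundles over Riemann surfaces}
Let $z,w$ lie in the upper half-plane, and let a cocompact torsion-free Fuchsian group $\Gamma$ act on both simultaneously. Let $d$ be the hyperbolic distance between $z$ and $w$, and put
\[
k=\cosh^2\frac d2=\frac{|z-\bar w|^2}{4\im z\,\im w}.
\]
The domain $X=\{d\leqslant R\}/\Gamma$ is a disc bundle over a closed Riemann surface. We take $\rho=\log k-\log\cosh^2(R/2)$ and
\[
\beta=\frac1{(z-\bar w)^2},\qquad \uT=-\log(\im z\,\im w)+\mu\log|z-\bar w|^2 .
\]
The form $\beta\,dz\wedge d\bar w$ is $\Gamma$-invariant, and $\uT$ is a potential on $X$ with
\[
a=\frac1{4(\im z)^2},\quad b=\frac1{4(\im w)^2},\quad p=\mu\beta,\quad q=0 .
\]
So $P_-=ab$ and $F=ab\,(1-t\mu^2/k^2)$. On the boundary we have $a|\rho_w|^2=b|\rho_z|^2=:e>0$ and $\beta\rho_w\rho_{\bar z}=e/k$. Thus (\ref{beta}) holds, and
\[
\ell_+(\rho)=2e\,(1-1/k)>0,\qquad \ell_+(\uT)=2e\,(1-\mu/k).
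\]
The potential $\uT$ is admissible when $\cosh^2(R/2)<\mu<t^{-1/2}$. Hence for $t\cosh^4(R/2)<1$ the admissible cone is nonempty, and by Proposition \ref{Pmain} each of its elements gives a hyper-K\"ahler metric on the disc bundle.

\section{On domains without the sign condition}
At a boundary point where $\rho_z=0$ or $\rho_w=0$, the form $\ell_+(\uT)$ is positive. So admissibility requires $\p X$ to be transverse to both coordinate foliations. In particular, Proposition \ref{Pmain} does not apply to bounded domains in $\mathbb C^2$. Proposition \ref{Papriori} has no such restriction, and it gives a continuation criterion there.

Let $X\subset\mathbb C^2$ be a smooth bounded uniformly convex domain. Any smooth boundary values have a uniformly convex extension $\uT$, and this extension has $a,b,F,P_->0$. With $\beta=1$, the path (\ref{path}) starts at $r=0$ exactly as before. Then either it continues through regular solutions up to $r=\sqrt t$, or it ends at some $r_*\leqslant\sqrt t$, and
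\[
\min_{\p X}D\to0\qquad\text{as }r\to r_* .
\]
Thus the Gindikin form cannot degenerate in the interior while it stays uniformly nondegenerate on the boundary. We do not treat the continuation beyond $r_*$, where one may expect folded hyper-K\"ahler structures in the sense of Hitchin \cite{Hitchin}.

\end{document}
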